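# A short proof of the Bunke–Schick theorem on pairs over orbispaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke and Schick extended topological T-duality to orbispaces by proving that pairs (a circle bundle with a degree-three class) over an orbispace correspond bijectively to pairs over its classifying space. We give a short elementary proof. On each fibre of the universal space of the groupoid, a circle-valued map is uniquely a constant times the exponential of a function of mean zero. This factorization inverts the Borel construction explicitly, on bundles and on their isomorphisms.

## 1. Introduction

### The theorem

*Bundle* means locally trivial principal $U(1)$-bundle. Maps between fibres are $U(1)$-equivariant, and $e(t)=\exp(2\pi i t)$. A *pair* is a bundle $E$ with a class $\eta\in H^3(E,\mathbb Z)$, and $P(B)$ is the set of isomorphism classes of pairs over $B$.

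Let $Y\to B$ be an orbispace atlas in the sense of [BS]. Let $G=Y\times_BY\rightrightarrows Y$ be its groupoid, with source $s$ and range $r$, and put $G^x=r^{-1}(x)$. By definition $G$ is étale and has a *cut-off function*. This is a continuous $\chi:Y\to[0,1]$ such that $r:\operatorname{supp}(\chi\circ s)\to Y$ is proper (closed with compact fibres) and

$$\sum_{g\in G^x}\chi(s(g))=1\qquad\text{for all }x\in Y.$$

We use no other property of $G$. Write $BG=|Y^\bullet|$ for the realization of its nerve.

We recall how the map in the theorem is defined. A bundle over $B$ is a *$G$-bundle*: a bundle $E\to Y$ with a continuous action $g:E_{s(g)}\to E_{r(g)}$. Realizing the nerve of the action groupoid $G\ltimes E$ gives a bundle $AE\to BG$, the Borel construction. The cohomology of the total space over $B$ is that of $AE$. One sets $PA_Y(E,\eta)=(AE,\eta)$.

**Theorem 1** ([BS, Theorem 1.1]). *For every orbispace $B$ with orbispace atlas $Y\to B$, the map $PA_Y:P(B)\to P(|Y^\bullet|)$ is a bijection.*

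As in [BS, §4.2], bundles over $|Y^\bullet|$ are understood here to be pulled back from the universal bundle over $\mathbb{CP}^\infty$. Equivalently, they are *numerable*: trivial over the members of an open cover that has a subordinate partition of unity. This is automatic when $|Y^\bullet|$ is paracompact Hausdorff. The convention is tacit in [BS], and Section 5 shows that the theorem is false without it.

We deduce Theorem 1 from the following statement, which needs no convention. It gives the equivalence of categories of [BS, Proposition 4.3].

**Theorem 2.** *Let $G\rightrightarrows Y$ be an étale groupoid with a cut-off function.*

*(a) Every numerable bundle over $BG$ is isomorphic to $AE$ for some $G$-bundle $E$.*

*(b) For any $G$-bundles $E,E'$, the functor $A$ induces a bijection from homotopy classes of $G$-isomorphisms $E\to E'$ to homotopy classes of isomorphisms $AE\to AE'$.*

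### Earlier proofs

The proof in [BS, §4] takes seven lemmas. It smooths a classifying map on each simplex and uses parallel transport to obtain a candidate action. Curvature and Stokes' theorem show that the obstruction to associativity vanishes. It then builds an isomorphism simplex by simplex, removes two more obstructions, and ends with a mapping torus argument.

The analogous classification of bundles for compact Lie group actions is due to Hattori and Yoshida [HY] and to Lashof, May and Segal [LMS]. Mundet i Riera [M] gave a proof for connected groups using the Cartan complex. Rezk [R] generalized the classification using crossed modules and the Reedy model structure.

The shortest earlier argument I know is sheaf-theoretic. See [Br, Proposition A-1] and [AS, §6] for compact groups, and [BX] and [TXL, §2] for the corresponding tools for proper Lie groupoids. It is the chain

$$\{G\text{-bundles}\}/{\cong}\;=\;H^1(Y^\bullet,\underline{U(1)})\;\cong\;H^2(Y^\bullet,\mathbb Z)\;\cong\;H^2(BG,\mathbb Z)\;=\;\{\text{bundles over }BG\}/{\cong}.$$

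This requires sheaf cohomology of simplicial spaces and its spectral sequence, the vanishing of higher cohomology with coefficients in continuous real functions, and the comparison theorem between a simplicial space and its realization. To treat pairs, one also runs the argument one degree lower and identifies the composites with $A$.

### What is new

The contribution is the proof. It consists of one elementary factorization (Lemma 3), applied once for (a) and once for (b). The factorization gives formulas for the required action and isomorphism. Its uniqueness makes the action associative and the isomorphism equivariant, so neither needs correcting.

The proof of Theorem 2 uses no cohomology, smoothing or connections. Beyond general topology and homotopy lifting for the covering $e:\mathbb R\to U(1)$, it quotes one textbook fact:

> **Homotopy invariance** ([D, §7]; [H, Chapter 4, §9]). The pull-backs of a numerable bundle along two homotopic maps are isomorphic.

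Taking logarithms and averaging is an idea shared with the earlier proofs. Here it is applied on the contractible fibres of the universal space, before any obstruction arises. The model of that space is Segal's [S], and the function $b$ in Section 4 is the classical average of a real 1-cocycle.

## 2. The universal space

This section restates the Borel construction in its familiar form "$EG\times_GE$".

Let $W^n$ be the space of tuples $(g_0,\dots,g_n)$ of arrows with a common range. Deleting and repeating entries makes $W^\bullet$ a simplicial space. Put $W=|W^\bullet|$. For a point $z=[g_0,\dots,g_n;t]$, with $t\in\Delta^n$, and an arrow $h$ with $s(h)=r(g_0)$, define

$$\pi z=r(g_0)\in Y,\qquad qz=[g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n;t]\in BG,\qquad hz=[hg_0,\dots,hg_n;t].$$

For $n=0$, read $qz=s(g_0)$. Then $q(hz)=qz$, and the fibre $W_x=\pi^{-1}(x)$ has vertex set $G^x$. The homotopy

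$$(z,\tau)\longmapsto[1_{\pi z},g_0,\dots,g_n;\ \tau,(1-\tau)t],\qquad 0\le\tau\le1,\tag{1}$$

contracts each $W_x$ to its vertex $1_x$.

Quotient maps remain quotient maps after restriction over an open set or multiplication by a compact Hausdorff space. Now $s$ is a local homeomorphism, and a bundle $E\to Y$ is locally a product with $U(1)$. So realization of $W^\bullet$ commutes with $-\times[0,1]$, with $G\times_Y-$ and with $-\times_YE$. In particular, (1) and the action of $G$ are continuous.

For a $G$-bundle $E$, consider the simplicial map

$$(g_0,\dots,g_n;v)\longmapsto(g_0^{-1}g_1,\dots,g_{n-1}^{-1}g_n;\ g_0^{-1}v)$$

from $W^\bullet\times_YE$ to the nerve of $G\ltimes E$. Its fibres are the $G$-orbits. In each degree it is a quotient map, since taking $g_0$ to be a unit gives a continuous section. Hence

$$AE=(W\times_YE)/G,\qquad q^*AE=\pi^*E.$$

Call a family of maps between fibres *continuous* if it defines an isomorphism of the pulled-back bundles. We obtain two descriptions, which also hold with a homotopy parameter.

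- **(I)** An isomorphism $AE\to F$ is a continuous family $\Psi(z):E_{\pi z}\to F_{qz}$, $z\in W$, with $\Psi(h^{-1}z)=\Psi(z)\circ h$.
- **(II)** An isomorphism $AE\to AE'$ is a continuous family $\Lambda(z):E_{\pi z}\to E'_{\pi z}$, $z\in W$, with $\Lambda(hz)=h\,\Lambda(z)\,h^{-1}$. For a $G$-isomorphism $\lambda:E\to E'$, the family of $A\lambda$ is $z\mapsto\lambda_{\pi z}$.

## 3. The factorization

For a real function $u$ on $G^x$, write

$$\int_{G^x}u(g)\,dg=\sum_{g\in G^x}\chi(s(g))\,u(g).$$

The total mass is $1$. Since $s(hg)=s(g)$, the integral is left invariant:

$$\int_{G^{s(h)}}u(hg)\,dg=\int_{G^{r(h)}}u(g)\,dg.$$

The sum is finite, and it is continuous in any parameter on which $x$ and the integrand depend continuously. To see this, let $K=\operatorname{supp}(\chi\circ s)$ and fix $x_0$. The set $K\cap G^{x_0}$ is compact and discrete, hence finite. Choose local sections $\gamma_1,\dots,\gamma_m$ of $r$, one through each of its points. Their images are open and $r|_K$ is closed, so the $\gamma_j(x)$ include all of $K\cap G^x$ for $x$ near $x_0$. The integral is therefore locally the continuous expression $\sum_j\chi(s\gamma_j(x))\,u(\gamma_j(x))$. (If $G$ is not Hausdorff, this expression may repeat terms. The repetitions have total weight $\sum_j\chi(s\gamma_j(x))-1$, which tends to $0$ as $x\to x_0$, so continuity still follows.)

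Call a continuous function $a:W_x\to\mathbb R$ *centred* if its integral over the vertex set $G^x$ is zero. **Sums and $G$-translates of centred functions are centred.**

**Lemma 3.** *Let $C,C'$ be $U(1)$-torsors, and let $f(z):C\to C'$ depend continuously on $z\in W_x$. There is a unique factorization*

$$f(z)=\bar f\cdot e(a(z)),\qquad \bar f:C\to C'\text{ independent of }z,\quad a\text{ centred}.$$

*It is continuous in parameters. That is, if $S\to Y$ is a continuous map, $C,C'$ are bundles over $S$, and $f$ is a continuous family on $S\times_YW$, then $\bar f$ is continuous on $S$ and $a$ is continuous on $S\times_YW$.*

*Proof.* By (1), the $U(1)$-valued function $f(1_x)^{-1}f(z)$ on $S\times_YW$ is null-homotopic. It therefore equals $e(\ell)$ for a continuous real function $\ell$. Put

$$m=\int_{G^x}\ell(g)\,dg,\qquad \bar f=f(1_x)\,e(m),\qquad a=\ell-m.$$

This proves existence and continuity. If $a'$ belongs to a second factorization, then $e(a-a')$ is constant on the connected space $W_x$. So $a-a'$ is constant. It is also centred, so it is zero. ∎

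## 4. Proofs of the theorems

**Proof of Theorem 2(a).** Let $F$ be a numerable bundle over $BG$, and let $E$ be its pull-back along the vertex map $\iota:Y\to BG$. By (1), $q$ is homotopic to $\iota\pi$. Homotopy invariance gives a continuous family

$$\Phi(z):E_{\pi z}\to F_{qz},\qquad z\in W.$$

For $g\in G$ and $z\in W_{r(g)}$, we have the map $\Phi(z)^{-1}\Phi(g^{-1}z):E_{s(g)}\to E_{r(g)}$. Lemma 3, with parameter $g$, gives

$$\Phi(g^{-1}z)=\Phi(z)\,\rho_g\,e(a_g(z)),\tag{2}$$

where $\rho_g:E_{s(g)}\to E_{r(g)}$ and $a_g$ is centred. For composable arrows $h,g$, applying (2) twice gives

$$\Phi(g^{-1}h^{-1}z)=\Phi(z)\,\rho_h\rho_g\,e\big(a_h(z)+a_g(h^{-1}z)\big).$$

The exponent is centred, so uniqueness yields

$$\rho_{hg}=\rho_h\rho_g,\qquad a_{hg}(z)=a_h(z)+a_g(h^{-1}z).\tag{3}$$

The maps $\rho_g$ are invertible and continuous in $g$. By the first identity they make $E$ a $G$-bundle.

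Define the continuous function $b(z)=\int_{G^{\pi z}}a_g(z)\,dg$. Integrating the second identity of (3) over $g\in G^{s(h)}$ gives

$$b(z)=a_h(z)+b(h^{-1}z).$$

By (2), the family $\Psi(z)=\Phi(z)\,e(b(z))$ therefore satisfies

$$\Psi(h^{-1}z)=\Phi(z)\,\rho_h\,e\big(a_h(z)+b(h^{-1}z)\big)=\Psi(z)\,\rho_h.$$

By (I), it is an isomorphism $AE\to F$. ∎

**Proof of Theorem 2(b).** Let $\Lambda:AE\to AE'$ be an isomorphism, viewed as a family as in (II). Lemma 3, with parameter $x\in Y$, gives

$$\Lambda(z)=\lambda_x\,e(a(z)),\qquad z\in W_x,$$

with $a$ centred on each fibre. For an arrow $h:x\to y$, the identity in (II) reads

$$\lambda_y\,e(a(hz))=h\lambda_xh^{-1}\,e(a(z)),\qquad z\in W_x.$$

Both exponents are centred, so uniqueness yields

$$\lambda_y=h\lambda_xh^{-1},\qquad a(hz)=a(z).$$

Thus $M\Lambda:=\lambda$ is a $G$-isomorphism $E\to E'$. Moreover, the families $\lambda_{\pi z}\,e(\tau a(z))$, for $0\le\tau\le1$, all satisfy (II). They form a homotopy from $AM\Lambda$ to $\Lambda$.

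Uniqueness also gives $MA\mu=\mu$ for every $G$-isomorphism $\mu$. The map $M$ preserves homotopies by Lemma 3 with $S=Y\times[0,1]$, and $A$ preserves them by (II). So $A$ and $M$ are mutually inverse on homotopy classes. ∎

**Proof of Theorem 1.** Given a pair $(F,\eta)$ over $BG$, part (a) provides an isomorphism $\Psi:AE\to F$. Then $PA_Y(E,\Psi^*\eta)\cong(F,\eta)$, so $PA_Y$ is surjective.

Suppose that $(E,\eta)$ and $(E',\eta')$ have the same image. Then some isomorphism $\Lambda:AE\to AE'$ satisfies $\Lambda^*\eta'=\eta$. By (b), $\Lambda$ is homotopic to $A\lambda$ for a $G$-isomorphism $\lambda$. Hence $(A\lambda)^*\eta'=\eta$, which says that $\lambda$ is an isomorphism of pairs over $B$. So $PA_Y$ is injective. ∎

## 5. The convention on bundles is necessary

This section is not part of the proof. Numerability was used only to obtain $\Phi$. We show that $PA_Y$ can fail to be surjective if non-numerable bundles over $BG$ are admitted.

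Let $N=\{1/n:n\ge1\}$. Let $X$ be the real line with the topology generated by the usual open sets and $\mathbb R\setminus N$. It is Hausdorff, and it is covered by the open sets $U=X\setminus N$ and $V=X\setminus\{0\}$. On $U\cap V$ put $\varphi(x)=1/\operatorname{dist}(x,N)$. The transition function $e(\tau\varphi(x))$ defines a bundle $L$ over $X\times[0,1]$. Its restriction $L_0$ to $\tau=0$ is trivial.

The restriction $L_1$ is not trivial. Otherwise $e(\varphi)=u/v$ for continuous $u:U\to U(1)$ and $v:V\to U(1)$. Choose $\delta>0$ with $|u-u(0)|<\frac12$ on $(-\delta,\delta)\setminus N$, and fix $1/n<\delta$. On a small punctured interval about $1/n$ we also have $|v-v(1/n)|<\frac12$, so $|e(\varphi)-u(0)/v(1/n)|<1$ there. But $e(\varphi)$ takes every value in $U(1)$ on each such interval, a contradiction.

Now take $B=X$, with the orbispace atlas $Y=X\times\{0,1\}$ and $\chi=\frac12$. Then $Y^n=X\times\{0,1\}^{n+1}$. Let $F$ be the pull-back of $L$ along

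$$BG\to X\times[0,1],\qquad [x,\epsilon_0,\dots,\epsilon_n;t]\mapsto\Big(x,\sum_i t_i\epsilon_i\Big).$$

On the two copies of $X$ in $Y$, the bundle $F$ restricts to the non-isomorphic bundles $L_0$ and $L_1$. A bundle coming from $B$ has isomorphic restrictions to these copies. So $(F,0)$ is not in the image of $PA_Y$.
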